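# Admittance of quantized Hall conductors beyond the emittance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly how far the electro-chemical capacitances of a quantized Hall conductor fix its admittance beyond first order in frequency. The edge channels may be integer or fractional, and their number, shape and electrostatic environment are arbitrary. The second-order coefficient consists of the known discrete-potential result and a nonreciprocal term, which depends on the order in which each channel meets its neighbors. For a given capacitance matrix, we find necessary and sufficient conditions on this coefficient and sharp bounds, in closed form, on each of its elements. No such bounds exist at third order. Voltage probes and partially transmitting contacts are included. For an ungated four-terminal bar with one channel per edge, the quadratic correction to the Hall resistance is never negative. We also bound the edge-magnetoplasmon phase at all frequencies, which gives a minimal inductance for a chiral capacitor.

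## I. Introduction

The dc conductance of a quantized Hall conductor is fixed by the way its edge channels join the contacts. Christen and Büttiker [1] showed that the leading ac correction needs only one further ingredient, the electro-chemical capacitance matrix $c_{kl}$ of the channels and gates. For voltages varying as $e^{-i\omega t}$, write the admittance as

$$G_{\alpha\beta}(\omega)=G^{(0)}_{\alpha\beta}-i\omega E_{\alpha\beta}+\omega^2K_{\alpha\beta}+O(\omega^3).\tag{1}$$

Their result for the emittance is

$$E_{\alpha\beta}=\sum_{kl}\Delta_{\alpha k}\,c_{kl}\,\Delta_{l\beta}.\tag{2}$$

Here $\Delta_{l\beta}=1$ if contact $\beta$ feeds $l$, and $\Delta_{\alpha k}=1$ if $k$ emits into contact $\alpha$. Both vanish otherwise. The derivation assigns a single electrostatic potential to each channel. In this discrete potential model the same authors later found [2]

$$K^{\rm d}_{\alpha\beta}=\frac12\sum_{kml}\Delta_{\alpha k}\,c_{km}\,r_m\,c_{ml}\,\Delta_{l\beta},\tag{3}$$

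with $r_m=h/e^2$. They noted that Eq. (3) changes when the potential varies along the channels, and left this problem open.

Later work describes such variations by distributed circuits or by edge-magnetoplasmon scattering [3–9]. It provides solutions at all frequencies for particular interactions, usually local or of infinite range. It also provides general constraints from energy conservation and causality [4,7]. Energy conservation, however, does not restrict the nonreciprocal part of the second-order response. To our knowledge, the range of $K$ compatible with given capacitances has not been determined.

We find this range for an arbitrary interaction. For a single element $K_{\alpha\beta}$ the answer is simple. Sort the channels and gates into four classes, according to whether they are fed by $\beta$ and whether they emit into $\alpha$. Let $C'_m,C''_m,C'''_m\ge0$ be the total mutual capacitances between channel $m$ and the three classes other than its own. Then

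$$\bigl|K_{\alpha\beta}-K^{\rm d}_{\alpha\beta}\bigr|\le\frac12\sum_m r_m\left(C'_mC''_m+C''_mC'''_m+C'''_mC'_m\right),\tag{4}$$

and every value in this interval occurs. We also characterize the joint range of all elements of $K$. The additional physical input is that raising the voltage at one point induces charge of a definite sign at all other points.

Sections II and III set up the model and its expansion in frequency. Section IV derives the main result, and Sect. V gives examples. Probes and scatterers are added in Sect. VI. Section VII treats the longitudinal and Hall resistances, and Sect. VIII gives a bound valid at all frequencies. Three proofs are placed in the Appendix.

## II. Edge Channels out of Equilibrium

### A. The electro-chemical capacitance kernel

Let $k=1,\dots,N$ label the edge channels and the gates. Channel $k$ has conductance $1/r_k=\nu_ke^2/h$, where $\nu_k>0$ is the integer or fractional step of the filling factor across it [10]. For a gate we set $r_k=0$. A reservoir with appreciable capacitance counts as a gate attached to its own contact. All electric field lines end on these $N$ conductors.

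As in Ref. [1], we work in linear response, with a dielectric bulk, quasistatic fields and Thomas–Fermi screening. The charge density in a channel is $\mathcal D(V-U)$. Here $V$ and $U$ are the variations of the electro-chemical and electrostatic potentials, and $\mathcal D\ge0$ is $e^2$ times the local density of states. We take $V$ to be uniform across a channel, but impose no restriction on $U$.

The integral of $\mathcal D$ over channel $k$ is its quantum capacitance $D_k$, and $\tau_k=r_kD_k$ is its dwell time. We label a point of the channel by $\xi=(k,x)$, where $x\in[0,1]$ is the fraction of $D_k$ lying upstream. A gate is a single point, and integrals over $\xi$ include a sum over gates. The corresponding scalar product is $\langle\cdot,\cdot\rangle$, and $1_k$ is the function equal to one on conductor $k$ and zero elsewhere.

Poisson's equation gives the charge per unit $x$ as a linear function of $V$, which we write $\rho=\hat CV$. In variational form,

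$$\langle V,\hat CV\rangle=\min_U\int d^3r\,\bigl(\epsilon|\nabla U|^2+\mathcal D\,|V-U|^2\bigr),\tag{5}$$

with $U=V$ on the gates. Thus $\hat C$ is symmetric and nonnegative, and it annihilates constants.

Replacing $(V,U)$ by $(|V|,|U|)$ cannot increase the integral. Apply this to $V=f_1-f_2$, where $f_1,f_2\ge0$ have disjoint supports. It follows that $\langle f_1,\hat Cf_2\rangle\le0$. The off-diagonal part of $\hat C$ is therefore nonpositive, and

$$(\hat CV)(\xi)=\int d\eta\;\kappa(\xi,\eta)\,[V(\xi)-V(\eta)],\qquad \kappa(\xi,\eta)=\kappa(\eta,\xi)\ge0.\tag{6}$$

If $V$ vanishes on the gates, the trial function $U=0$ gives

$$\langle V,\hat CV\rangle\le\sum_{\rm channels}D_k\int_0^1dx\,|V(k,x)|^2.\tag{7}$$

Our bounds use no other property of the electrostatics. When we call a bound sharp, we allow arbitrary geometrical capacitances between sections of the channels. A particular layout may realize only part of the range.

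### B. Charge transport

The nonequilibrium current associated with channel $k$ is $V(k,x)/r_k$. It includes both the drift of added carriers and the Hall current due to $U$ [1,5]. Charge conservation reads

$$\partial_xV(k,x)=i\omega r_k\,\rho(k,x).\tag{8}$$

Let $V_k=V(k,0)$, and let $Q_k$ be the total charge on conductor $k$. The potential at the end of the channel is then $V_k+i\omega r_kQ_k$. Until Sect. VI, each channel runs between quantized contacts, so that $V_k=\sum_\beta\Delta_{k\beta}V_\beta$.

## III. The Dynamic Capacitance Matrix

Define $(\hat Jf)(k,x)=r_k\int_0^xf(k,y)\,dy$ on the channels, and $\hat Jf=0$ on the gates. Equation (8) becomes $V=\sum_lV_l1_l+i\omega\hat J\hat CV$. Hence $Q_k=\sum_lc_{kl}(\omega)V_l$, with

$$c_{kl}(\omega)=\langle1_k,\hat C(1-i\omega\hat J\hat C)^{-1}1_l\rangle.\tag{9}$$

Since $\hat J$ is compact, the inverse exists except at isolated frequencies. Conductor $k$ adds $-i\omega Q_k$ to the current entering at the contact into which it emits. Therefore

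$$G_{\alpha\beta}(\omega)=G^{(0)}_{\alpha\beta}-i\omega\sum_{kl}\Delta_{\alpha k}\,c_{kl}(\omega)\,\Delta_{l\beta}.\tag{10}$$

This has the form found in Ref. [2], but now contains the full spatial dynamics.

Expand $c(\omega)=\sum_n(i\omega)^nc^{(n)}$. With $\hat B=\hat C^{1/2}\hat J\hat C^{1/2}$, the coefficients are

$$c^{(n)}_{kl}=\langle\hat C^{1/2}1_k,\hat B^n\hat C^{1/2}1_l\rangle .$$

The first, $c\equiv c^{(0)}$, is the static capacitance matrix, so Eq. (2) is recovered.

To control the series, let $\hat F=\hat C^{1/2}D^{-1/2}$ act on functions vanishing on the gates. Equation (7) gives $\|\hat F\|\le1$. In $\hat B=\hat F(D^{1/2}\hat JD^{1/2})\hat F^\dagger$, the middle factor acts on channel $k$ as $\tau_k\int_0^x$. The integration operator on $L^2(0,1)$ has norm $2/\pi$. Thus, for $z=(2/\pi)|\omega|\max_k\tau_k<1$,

$$\Bigl|c_{kl}(\omega)-\sum_{n<p}(i\omega)^nc^{(n)}_{kl}\Bigr|\le\sqrt{c_{kk}c_{ll}}\;\frac{z^p}{1-z}.\tag{11}$$

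The case $p=1$ bounds the error of the emittance approximation. The case $p=2$ bounds the remainder in Eq. (1).

## IV. The Second-Order Coefficient

### A. Ordering of the couplings

By Eq. (10), $K_{\alpha\beta}=\sum_{kl}\Delta_{\alpha k}c^{(1)}_{kl}\Delta_{l\beta}$. For a real vector $v=(v_1,\dots,v_N)$, let $\rho_v=\hat C\sum_lv_l1_l$ be the static charge induced by the voltages $v_l$. Then

$$u\cdot c^{(1)}v=\sum_mr_m\iint_{y<x}dx\,dy\;\rho_u(m,x)\,\rho_v(m,y).\tag{12}$$

Writing the step function as $\frac12+\frac12\operatorname{sgn}(x-y)$, we obtain

$$c^{(1)}=\tfrac12\,c\,r\,c+a,\tag{13}$$

where $r=\operatorname{diag}(r_m)$ and $a$ is antisymmetric. The first term gives Eq. (3).

For $l\ne m$, set $C_{ml}=-c_{ml}\ge0$. By Eq. (6), the charge induced along channel $m$ by a unit voltage on $l$ is nowhere positive. It can therefore be written as $-C_{ml}\,p_{ml}(x)$, where $p_{ml}$ is a probability density. (If $C_{ml}=0$, any density will do.) Since equal voltages induce no charge,

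$$\rho_v(m,x)=\sum_{l\ne m}C_{ml}\,(v_m-v_l)\,p_{ml}(x).$$

For each channel $m$, let $X_{ml}$ be independent random positions with densities $p_{ml}$. Define

$$\sigma^m_{kl}=\operatorname{Prob}(X_{mk}>X_{ml})-\operatorname{Prob}(X_{mk}<X_{ml}),\tag{14}$$

and introduce the plane vectors

$$\mathbf w_{mk}=C_{mk}\,(u_m-u_k,\;v_m-v_k).\tag{15}$$

Substitution in Eq. (12) gives

$$u\cdot a\,v=-\sum_mr_mS_m,\qquad S_m=-\frac12\sum_{\substack{k<l\\ k,l\ne m}}\sigma^m_{kl}\;\mathbf w_{mk}\times\mathbf w_{ml},\tag{16}$$

where $\times$ is the determinant of two plane vectors.

The number $\sigma^m_{kl}$ measures whether channel $m$ couples to $k$ downstream or upstream of its coupling to $l$. In the discrete potential model all the $p_{ml}$ are uniform, so $a=0$. Reversing the magnetic field reverses every channel and changes the sign of $a$, in agreement with reciprocity. The row and column sums of $a$ vanish, so current is conserved.

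### B. The set of possible coefficients

Let $\mathcal S_n$ be the set of matrices (14) generated by $n$ independent real random variables for which ties have probability zero. We have just shown that $\sigma^m\in\mathcal S_{N-1}$.

Appendix A proves the converse. Given any symmetric $C_{ml}\ge0$ and any $\sigma^m\in\mathcal S_{N-1}$ for each channel, it constructs a conductor with exactly these data. It also shows that every element of $\mathcal S_n$ is produced by $n$ loaded dice with at most $n$ faces each. Together these statements give our main result:

*For given $r_m$ and $c_{kl}$, a matrix $c^{(1)}$ occurs in some conductor if and only if it has the form (13), (16) with $\sigma^m\in\mathcal S_{N-1}$ for every channel. The matrices $\sigma^m$ of different channels can be chosen independently.*

### C. Sharp bounds

Fix a channel $m$. Each outcome of the $X_{mk}$ orders the vectors $\mathbf w_{mk}$. Place them head to tail in this order, and close the polygon with $-\sum_k\mathbf w_{mk}$. Its signed area is $\frac12\sum\mathbf w_{mk}\times\mathbf w_{ml}$, summed over pairs with $k$ before $l$. By Eq. (16), $S_m$ is the mean of this area. By Eq. (12), it is also the signed area between the curve $\int_0^x(\rho_u,\rho_v)\,dy$ and its chord. A related link between iterated integrals and comparisons of random variables was used by Abels and Vinberg [11].

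Let $A_m$ be the area of the convex polygon with the same edge vectors. No ordering has a signed area outside $[-A_m,A_m]$ (Appendix B). Hence

$$|u\cdot a\,v|\le\sum_mr_mA_m.\tag{17}$$

Densities $p_{mk}$ supported on consecutive intervals, in the convex order or its reverse, give $S_m=\pm A_m$. Interpolating between these two sets of densities gives all intermediate values. By Sect. IV B, every value allowed by Eq. (17) is therefore attained.

If the $\mathbf w_{mk}$ lie in a half-plane, sorting them by angle makes all the determinants nonnegative. In that case $A_m=\frac12\sum_{k<l}|\mathbf w_{mk}\times\mathbf w_{ml}|$.

For $K_{\alpha\beta}$ we take $u_k=\Delta_{\alpha k}$ and $v_k=\Delta_{k\beta}$. Up to reflections of the axes, $\mathbf w_{mk}/C_{mk}$ is then $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$, according to the class of $k$. Any two of the last three have determinant $\pm1$. This proves Eq. (4) and its sharpness.

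Second order is the last order that $c$ bounds. To see this, add a constant $\lambda>0$ to $\kappa$ when both points lie on channel $m$, and increase $D_m$ by $\lambda$. This preserves Eqs. (6) and (7) and every $\rho_v$, hence also $c$ and $c^{(1)}$. Now $v\cdot c^{(2)}v=\langle\hat J^\dagger\rho_v,\hat C\hat J\rho_v\rangle$, and $\hat J^\dagger\rho_v+\hat J\rho_v$ is constant along the channel. This coefficient therefore changes by $-\lambda$ times the variance of $\hat J\rho_v$ on channel $m$. Unless $\rho_v$ vanishes there, the change is unbounded.

## V. Examples

We write $P^m_{kl}=(1+\sigma^m_{kl})/2$ for the probability that $X_{mk}$ lies downstream of $X_{ml}$.

### A. Two conductors

For $N=2$ the sum defining $S_m$ is empty. Thus $K_{11}=\pm\frac12(r_1+r_2)C_{12}^2$ for every interaction, with the upper sign for a Corbino disc and the lower sign for a bar. One integer channel facing a gate gives the familiar charge relaxation resistance $h/2e^2$ [4,12]. Dependence on the ordering begins with three conductors.

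### B. A bar with a gate

Let channel 1 run from contact 1 to contact 2, and channel 2 in the opposite direction. Both have resistance $r$, and conductor 3 is a gate. This is the geometry of the experiment of Chen et al. [13]. We have $E_{13}=-C_{23}$, and Eq. (12) gives

$$K_{13}=r\left(C_{12}C_{13}P^1_{23}-C_{12}C_{23}P^2_{13}-\tfrac12C_{23}^2\right).\tag{18}$$

If the gate couples only to channel 1, the leading response is $G_{13}=\omega^2rC_{12}C_{13}P^1_{23}$. A gate upstream of the region where the two edges interact has $P^1_{23}=1$. A gate downstream of it has $P^1_{23}=0$. Equation (3) assigns the value $1/2$ to both, so the correction is as large as the discrete-potential result itself.

### C. One channel and three gates

Let a channel of resistance $r$ have mutual capacitances $C_1,C_2,C_3>0$ to three gates. Between different gates, Eq. (12) gives $K_{kl}=rC_kC_lP_{kl}$.

The set $\mathcal S_3$ was determined by Trybuła [14]. A triple $(p,q,s)=(P_{12},P_{23},P_{31})\in[0,1]^3$ occurs if and only if

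$$\min(p+qs,\;q+sp,\;s+pq)\le1\tag{19}$$

and the same inequality holds for $(1-p,1-q,1-s)$. By Sect. IV B, these are exactly the conditions on the three admittances.

Each of $p,q,s$ can reach one, but the smallest of them cannot exceed $(\sqrt5-1)/2$. This limits how strongly the channel can circulate low-frequency signals among the gates. The allowed set is not convex: it contains $(1,1,0)$ and its cyclic permutations, but not their mean.

## VI. Effect of Voltage Probes and Scatterers

We now allow the channels to meet at nodes. A node stores no charge and divides currents in frequency-independent ratios. It may represent a voltage probe, a point contact, a nonideal contact, or a point of equilibration between channels of either direction. Interference between nodes is neglected.

Count each piece between nodes as a separate channel. Let $t_{kl}$ be the fraction of the current leaving $l$ that enters $k$, and set $T_{kl}=r_kt_{kl}/r_l$. Both matrices vanish on gates. The matrices $\Delta^{\rm in}=(\Delta_{k\beta})$ and $\Delta^{\rm out}=(\Delta_{\alpha k})$ may now have entries between zero and one. We assume that every carrier eventually reaches a contact, so that $1-t$ is invertible.

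For contact voltages $V_{\rm c}$, the entrance potentials satisfy $V=\Delta^{\rm in}V_{\rm c}+T(V+i\omega rQ)$. Define

$$\tilde\Delta^{\rm in}=(1-T)^{-1}\Delta^{\rm in},\qquad\tilde\Delta^{\rm out}=\Delta^{\rm out}(1-t)^{-1},\qquad W=rt(1-t)^{-1}.$$

Since $Tr=rt$, the entrance potentials are $\tilde\Delta^{\rm in}V_{\rm c}+i\omega WQ$. The exit potentials are $\tilde\Delta^{\rm in}V_{\rm c}+i\omega r(1-t)^{-1}Q$. The contact currents thus differ from their dc values by $-i\omega\tilde\Delta^{\rm out}Q$. Using $Q=c(\omega)V$, we find

$$G(\omega)=G^{(0)}-i\omega\,\tilde\Delta^{\rm out}\,c(\omega)\,[1-i\omega Wc(\omega)]^{-1}\,\tilde\Delta^{\rm in},\tag{20}$$

and therefore

$$E=\tilde\Delta^{\rm out}c\,\tilde\Delta^{\rm in},\qquad K=\tilde\Delta^{\rm out}\bigl[c\,(\tfrac12r+W)\,c+a\bigr]\tilde\Delta^{\rm in}.\tag{21}$$

Everything except $a$ is fixed by $c$ and the dc properties of the network. Section IV therefore gives the exact range of $K$ here too. The sharp bound on $K_{\alpha\beta}$ follows from Eq. (17), with $u_k=\tilde\Delta^{\rm out}_{\alpha k}$ and $v_k=\tilde\Delta^{\rm in}_{k\beta}$.

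## VII. Longitudinal and Hall Resistances at Second Order

Consider an ideal four-terminal bar without gates or contact capacitances. A single channel $k$ of resistance $r$ runs from contact $k$ to contact $k+1$, with indices taken modulo 4. Parallel channels count as one if they share a local electro-chemical potential. A current $I$ enters at contact 1. The two measurements, and the vectors $u$ and $v$ that describe them, are:

| Resistance | Sink | dc value | $u$ | $v$ |
|---|---|---|---|---|
| $R_L=(V_4-V_3)/I$ | 2 | $0$ | $(0,0,1,0)$ | $(1,0,0,0)$ |
| $R_H=(V_2-V_4)/I$ | 3 | $r$ | $(0,-1,-1,0)$ | $(1,1,0,0)$ |

Let $\xi$ run around the perimeter, starting at contact 1. The potential jumps by $\pm rI$ at the source and sink, and is continuous at the probes. On channel $k$, Eq. (8) gives

$$V(\xi)=\text{const}+rI\,v_k+i\omega r\int_0^\xi\rho(\eta)\,d\eta.\tag{22}$$

In both cases the measured resistance is $R=R^{(0)}+i\omega r\,u\cdot Q/I$. Inserting $\rho=\hat CV$ and iterating once yields

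$$R=R^{(0)}+i\omega r^2\,u\cdot c\,v+\omega^2r^3S+O(\omega^3),\qquad S=-\iint_{\eta<\xi}d\xi\,d\eta\;\rho_u(\xi)\rho_v(\eta).\tag{23}$$

The linear terms are the known ones [1,2], namely $i\omega r^2c_{13}$ for $R_L$ and $i\omega r^2(c_{24}-c_{13})$ for $R_H$.

The curve $\int_0^\xi(\rho_u,\rho_v)\,d\eta$ closes because the sample is neutral, and $S$ is its signed area. Its four chords $\mathbf q_m=\sum_k\mathbf w_{mk}$ form a quadrilateral of signed area $S_0=\frac12(\mathbf q_1+\mathbf q_2)\times(\mathbf q_2+\mathbf q_3)$. Thus $S=S_0+\sum_{m=1}^4S_m$, where each $S_m$ ranges independently over $[-A_m,A_m]$.

For the longitudinal resistance,

$$\mathbf q_1+\mathbf q_2=(-C_{13}-C_{23},\;C_{13}+C_{14}),\qquad \mathbf q_2+\mathbf q_3=(C_{13}+C_{34},\;-C_{12}-C_{13}).$$

With $Y_{jkl}=C_{jk}C_{kl}+C_{kl}C_{lj}+C_{lj}C_{jk}$, this gives $2S_0=Y_{123}-Y_{134}$. The rule of Eq. (4) gives $2\sum_mA_m=Y_{123}+Y_{134}$. The exact range of $S$ is therefore

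$$-Y_{134}\le S_L\le Y_{123}.\tag{24}$$

For the Hall resistance,

$$\begin{aligned}\mathbf q_1+\mathbf q_2&=(C_{13}-C_{24},\;C_{13}+C_{24}+C_{14}+C_{23}),\\ \mathbf q_2+\mathbf q_3&=(-C_{13}-C_{24}-C_{12}-C_{34},\;C_{24}-C_{13}).\end{aligned}$$

Hence $2S_0=4C_{13}C_{24}+\Lambda$, where

$$\Lambda=(C_{13}+C_{24})(C_{12}+C_{23}+C_{34}+C_{14})+(C_{12}+C_{34})(C_{14}+C_{23}).$$

Each channel now forms its own class, and summing the pair products gives $2\sum_mA_m=\Lambda$. The real part of $R_H$ is even in $\omega$, so

$$\operatorname{Re}R_H=r+\omega^2r^3S_H+O(\omega^4),\qquad 2C_{13}C_{24}\le S_H\le2C_{13}C_{24}+\Lambda.\tag{25}$$

Both limits are sharp. In particular, the quadratic correction to the Hall resistance of this bar is never negative, whatever its shape.

The lower limit has a natural geometrical meaning. Suppose channel $k$ couples first to channel $k-1$, near their common contact, then to $k+2$, and finally to $k+1$. All four arcs of the Hall curve then turn clockwise, and $S_H=2C_{13}C_{24}$. For the longitudinal measurement the same ordering gives

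$$2S_1=C_{13}(C_{14}-C_{12}),\quad2S_2=-C_{12}C_{23},\quad2S_3=C_{13}(C_{34}-C_{23}),\quad2S_4=C_{14}C_{34}.$$

These terms cancel $S_0$, so $S_L=0$.

Reference [2] treats the case $C_{12}=C_{24}=C_{34}=0$ and finds $S_L=\frac12C_{13}(C_{23}-C_{14})$ and $S_H=\frac12C_{13}(C_{23}+C_{14})$. These are the midpoints of Eqs. (24) and (25). With the ordering just described, both coefficients instead vanish.

## VIII. A Bound at All Frequencies

The sign of $\kappa$ also restricts the response beyond the range of the expansion. Return to quantized contacts and ground all gates. Let $\mathsf S(\omega)$ map the entrance amplitudes $V(k,0)/\sqrt{r_k}$ to the exit amplitudes $V(k,1)/\sqrt{r_k}$. This is the unitary edge-magnetoplasmon scattering matrix.

Let $\Phi(\omega)$ be the continuous phase of $\det\mathsf S$, with $\Phi(0)=0$. If a mode vanishes at both ends of every channel, we count it as a resonance of zero width: it adds $2\pi$ to $\Phi$ at its frequency.

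Let $\gamma(\xi)$ be the sum of $\kappa(\xi,j)$ over all gates $j$. Its integral over channel $k$ is $\Gamma_k$, the total capacitance of that channel to the gates. On functions vanishing on the gates, Eqs. (6) and (7) give the operator inequalities $\gamma\le\hat C\le D$.

Appendix C shows that $\Phi(\omega)$ does not decrease when $\hat C$ increases. For the multiplication operators $\gamma$ and $D$, Eq. (8) is solved by an exponential. Consequently, for every $\omega\ge0$,

$$\omega\sum_kr_k\Gamma_k\;\le\;\Phi(\omega)\;\le\;\omega\sum_k\tau_k.\tag{26}$$

The lower limit is reached for purely local coupling to the gates, and the upper limit for $U=0$.

For one channel of length $\ell$ and capacitance $C=\Gamma_1>0$, we have $\Phi'(0)=rC$. The phase velocity $\omega\ell/\Phi$ therefore never exceeds its zero-frequency value, and never falls below the drift velocity $\ell/\tau_1$. Cabart et al. [7] found such an interpolation in a solvable model and expected it for realistic interactions. Equation (26) establishes both bounds in any geometry.

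If both ends of the channel are connected to one reservoir, it forms a capacitor with impedance $Z=r/(1-e^{i\Phi})$. Write $\Phi=\omega rC+b\,\omega^3+\dots$. Equation (26) requires $b\ge0$, and expansion gives

$$Z=\frac r2+\frac{i}{\omega C}-i\omega L+O(\omega^3),\qquad L=\frac{r^2C}{12}+\frac{b}{rC^2}\;\ge\;\frac{r^2C}{12}.\tag{27}$$

The quantum inductance [15] thus has a sharp lower bound in terms of the measured capacitance. Causality and energy conservation alone do not imply it. They admit $e^{i\Phi}=(2+i\omega rC)/(2-i\omega rC)$, for which $L=0$.

## IX. Summary

In the edge-channel model with Thomas–Fermi screening, the capacitance matrix fixes the first-order admittance, confines the second-order term to an explicitly characterized set, and leaves the third-order term unbounded. The only additional information needed at second order is the ordering of the couplings along each channel. The discrete potential model gives the midpoint of each allowed interval, while natural orderings can give its endpoints. The same sign property of the electrostatics makes the quadratic Hall correction of the ideal bar nonnegative and bounds the magnetoplasmon phase at all frequencies.

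## Appendix

### A. Realization of prescribed ordering probabilities

We first reduce any element of $\mathcal S_n$ to dice. Fix all variables except $X_k$, and consider the vector with components

$$f_l(x)=\operatorname{Prob}(X_l<x)-\operatorname{Prob}(X_l>x),\qquad l\ne k.$$

Its mean over $x=X_k$ is $(\sigma_{kl})_{l\neq k}\in\mathbb R^{n-1}$. Because there are no ties, $X_k$ almost surely avoids the atoms of the other variables.

The mean of a bounded random vector lies in the convex hull of its values on any set of probability one. By Carathéodory's theorem, our mean is a convex combination of at most $n$ values $f(x_i)$, where no $x_i$ is an atom of another variable. Replace $X_k$ by the die with these faces and weights. This preserves $\sigma$ and creates no ties. Repeating the step for each $k$ completes the reduction.

Now let the $C_{ml}$ and $\sigma^m$ be given. Represent each $\sigma^m$ by dice $X_{ml}$ with face probabilities $\pi_{ml}(i)>0$. If $m$ is a gate, use a single face of probability one. For each pair $m<l$ with $C_{ml}>0$, and each pair of faces $i$ of $X_{ml}$ and $j$ of $X_{lm}$, introduce a link of capacitance

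$$C_*=C_{ml}\,\pi_{ml}(i)\,\pi_{lm}(j).$$

Where a link ends on a channel, give it its own section, with uniform electrostatic potential and quantum capacitance $3C_*$. Join the two ends by a geometrical capacitor. Its value is $3C_*$ between two channels, $3C_*/2$ between a channel and a gate, and $C_*$ between two gates. In each case the series combination equals $C_*$. This network obeys Eq. (5), with the field term replaced by the corresponding sum over capacitors. It therefore satisfies Eqs. (6) and (7).

Arrange the sections of each channel in increasing order of their face values. A unit voltage on $l$ induces a total charge $-C_{ml}\pi_{ml}(i)$ on the sections of channel $m$ belonging to face $i$ of $X_{ml}$. It induces no charge on the sections belonging to the other dice of that channel. The conductor thus has the prescribed $C_{ml}$, and the prescribed values of all $\sigma^m_{kl}$ that enter Eq. (16).

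### B. The polygon of largest area

We include a short proof of this known geometrical fact; see also Ref. [16]. Let $\mathbf e_1,\dots,\mathbf e_n$ be plane vectors with zero sum. The polygon they form has signed area $\frac12\sum_{i<j}\mathbf e_i\times\mathbf e_j$. The case $n\le2$ is trivial.

Exchanging two adjacent blocks of edges, with sums $\mathbf b$ and $\mathbf b'$, changes the area by $-\mathbf b\times\mathbf b'$. In an order of maximal area, therefore, any three vertices taken in cyclic order form a triangle of nonnegative signed area.

For generic vectors, no three vertices are collinear in any order. Every edge of the maximal polygon then has all other vertices strictly on its left, so the polygon is convex. The general case follows by perturbing the vectors with their sum fixed and taking a limit.

A counterclockwise convex polygon is determined by its edges up to translation, since they must appear in order of direction. Its area is thus the maximum. Reversing the order changes the sign of the area and gives the minimum. A cyclic shift leaves the area unchanged, so the closing edge of Sect. IV C can always be placed last.

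### C. Monotonicity of the phase

Let $\hat C$ be any bounded nonnegative operator on the channels. For solutions $V$ and $\tilde V$ of Eq. (8) at real frequencies $\omega$ and $\tilde\omega$,

$$\sum_k\frac1{r_k}\Bigl[\tilde V^*V\Bigr]_{x=0}^{x=1}=i(\omega-\tilde\omega)\langle\tilde V,\hat CV\rangle.\tag{28}$$

At $\tilde\omega=\omega$ this shows that $\mathsf S$ is unitary. Being meromorphic, it is then analytic on the real axis. The limit $\tilde\omega\to\omega$ gives $-i\mathsf S^\dagger\,d\mathsf S/d\omega\ge0$. The eigenphases $\phi_j(\omega)$ can thus be chosen analytic and nondecreasing, with $\phi_j(0)=0$.

At an exceptional frequency, where the inverse in Eq. (9) fails to exist, there are solutions vanishing at all entrances. By Eq. (28) they also vanish at all exits. Let $n_b(\omega)$ count these modes in $(0,\omega]$, with multiplicity. By definition, $\Phi=\sum_j\phi_j+2\pi n_b$.

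For $0<\theta<2\pi$, impose $V(k,1)=e^{i\theta}V(k,0)$ on all channels. Let $N_\theta(\omega)$ count the eigenfrequencies of this problem in $(0,\omega]$. They consist of the $n_b$ modes just described and the frequencies at which some $\phi_j$ equals $\theta$ modulo $2\pi$. Additional solutions at exceptional frequencies affect only finitely many values of $\theta$. Since the $\phi_j$ are nondecreasing,

$$\Phi(\omega)=\int_0^{2\pi}N_\theta(\omega)\,d\theta.\tag{29}$$

With these boundary conditions, $\hat H_\theta=-(i/r_k)\partial_x$ is self-adjoint and has a compact inverse. Equation (8) reads $\hat H_\theta V=\omega\hat CV$. Hence $N_\theta(\omega)$ is the number of eigenvalues of

$$\hat M=\hat C^{1/2}\hat H_\theta^{-1}\hat C^{1/2}$$

that are at least $1/\omega$.

If $\hat C_1\le\hat C_2$, then $\hat C_1^{1/2}=\hat C_2^{1/2}\hat R$ for some $\hat R$ with $\|\hat R\|\le1$. Thus $\hat M_1=\hat R^\dagger\hat M_2\hat R$. On any subspace where $\langle f,\hat M_1f\rangle\ge\|f\|^2/\omega$, the map $\hat R$ is injective and

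$$\langle\hat Rf,\hat M_2\hat Rf\rangle\ge\|f\|^2/\omega\ge\|\hat Rf\|^2/\omega .$$

By the minimax principle, $N_\theta(\omega)$ is at least as large for $\hat C_2$ as for $\hat C_1$. Equation (29) gives the same inequality for $\Phi(\omega)$.

## References

1. T. Christen and M. Büttiker, Phys. Rev. B **53**, 2064 (1996); arXiv:cond-mat/9508028.
2. M. Büttiker and T. Christen, *Dynamic Conductance in Quantum Hall Systems*, arXiv:cond-mat/9607051.
3. Ya. M. Blanter, F. W. J. Hekking, and M. Büttiker, Phys. Rev. Lett. **81**, 1925 (1998).
4. C. Grenier, R. Hervé, G. Fève, and P. Degiovanni, *Electron quantum optics in quantum Hall edge channels*, arXiv:1102.0466.
5. M. Hashisaka et al., Phys. Rev. B **88**, 235409 (2013); arXiv:1309.0190.
6. G. Viola and D. P. DiVincenzo, Phys. Rev. X **4**, 021019 (2014).
7. C. Cabart, B. Roussel, G. Fève, and P. Degiovanni, Phys. Rev. B **98**, 155302 (2018); arXiv:1804.04054.
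8. A. Delgard et al., Phys. Rev. B **104**, L121301 (2021); arXiv:2008.10909.
9. D. C. Glattli and P. Roulleau, *Flying qubits Surfing on Plasmons*, arXiv:2603.19720.
10. C. W. J. Beenakker, Phys. Rev. Lett. **64**, 216 (1990).
11. H. Abels and E. B. Vinberg, J. Lie Theory **29**, 79 (2019).
12. M. Büttiker, H. Thomas, and A. Prêtre, Phys. Lett. A **180**, 364 (1993).
13. W. Chen, T. P. Smith III, M. Büttiker, and M. Shayegan, Phys. Rev. Lett. **73**, 146 (1994).
14. S. Trybuła, Zastos. Mat. **5**, 321 (1961). For the form used here, due to R. Suck, see P. Vuksanovic and A. J. Hildebrand, *On cyclic and nontransitive probabilities*, arXiv:2012.05198.
15. J. Wang, B. Wang, and H. Guo, Phys. Rev. B **75**, 155336 (2007).
16. K. Böröczky, I. Bárány, E. Makai Jr., and J. Pach, Discrete Math. **60**, 101 (1986).
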